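\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Z}{{\mathbb{Z}^2_*}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title[A Sharp Criterion for Gaussian Small Scales]{A Sharp Criterion for Gaussian Small Scales in the Stochastic Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

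\begin{document}

\begin{abstract}
We determine when the two dimensional stochastic Navier-Stokes equations with dissipation $(-\Delta)^{\alpha/2}$, $0<\alpha\le2$, have transition probabilities equivalent to those of the associated Ornstein-Uhlenbeck process. The vorticity is forced with amplitudes comparable to $|k|^{-l}$, where $l>1-\alpha$. We prove that solutions are global, that the two laws are equivalent if an explicit series converges, and that they are mutually singular if it diverges.

For an exact power law, equivalence holds if and only if $\alpha>1$ and $l>2-3\alpha/2$. For the ordinary Laplacian and general amplitudes both alternatives occur, so the hyperviscosity in the theorem of Mattingly and Suidan cannot be removed.
\end{abstract}
\maketitle

\section{Introduction}
We study the randomly forced vorticity equation
\begin{equation}\label{eq:SNS}
 d\omega+(u\cdot\nabla\omega+A\omega)\,dt=dW,\qquad \omega(0)=\omega_0,\qquad A=\nu(-\Delta)^{\alpha/2},
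\end{equation}
for mean zero $\omega$ on the $2\pi$-periodic torus $\mathbf{T}^2$, which carries normalized Lebesgue measure. Here $\nu>0$, and $u=K\omega=\nabla^\perp\Delta^{-1}\omega$ is the velocity. The forcing is $W=\sum_{k\in\Z}\sigma_k\beta_k(t)e^{ik\cdot x}$, where $\Z=\ZZ^2\setminus\{0\}$ and $\sigma_{-k}=\bar\sigma_k$. The $\beta_k$ are complex Brownian motions with $\EE|\beta_k(t)|^2=t$, independent apart from $\beta_{-k}=\bar\beta_k$. Writing $B(\omega)=-u\cdot\nabla\omega=-\curl\dv(u\otimes u)$, $\lambda_k=\nu|k|^\alpha$ and $j\wedge k=j_1k_2-j_2k_1$, we have
\begin{equation}\label{eq:Fourier}
 d\omega_k=[-\lambda_k\omega_k+B(\omega)_k]\,dt+\sigma_k\,d\beta_k,\qquad
 B(\omega)_k=-\sum_{j+\ell=k}\frac{j\wedge\ell}{|j|^2}\,\omega_j\omega_\ell .
\end{equation}

Dropping $B$ gives the Ornstein-Uhlenbeck process
\[
 dz=-Az\,dt+dW,\qquad z(0)=\omega_0 .
\]
Its invariant measure $\mu$ is the centered Gaussian measure under which the $k$-th mode has variance $q_k=|\sigma_k|^2/(2\lambda_k)$. By Kakutani's theorem, the law of $z(t)$ is equivalent to $\mu$ for all $t>0$. Our standing assumptions are
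\begin{equation}\label{eq:decay}
 K_1|k|^{-l}\le|\sigma_k|\le K_2|k|^{-l},\qquad 0<\alpha\le2,\qquad l>1-\alpha,
\end{equation}
with $K_1,K_2>0$. Initial conditions are taken in $\cX=\bigcup_{r>-\alpha/2}\cC^r$, where $\cC^r$ is the H\"older-Besov space of mean zero distributions. In particular, every bounded mean zero $\omega_0$ is allowed.

When is the law of $\omega(t)$ equivalent to that of $z(t)$? Mattingly and Suidan \cite[Theorem 2]{MS05} proved equivalence for hyperviscosity $\alpha>2$, for amplitudes obeying the two-sided bound in \eqref{eq:decay}. Their time-shifted Girsanov argument was developed further in \cite{MRS22}. We show that for $\alpha\le2$ the answer is decided by the series
\begin{equation}\label{eq:D}
 \cD=\sum_{k\in\Z}\ \sum_{0<|j|\le|k|/2}q_j\,\frac{(j\wedge k)^2}{|j|^4|k|^{2\alpha}}\Bigl(\frac{q_{k+j}}{q_k}-1\Bigr)^2 .
\end{equation}
Up to constants, its $(j,k)$ term is the mean square of the correlation which a slow mode $j$ creates, to first order, between the fast modes $k$ and $k+j$.

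\begin{theorem}\label{thm:main}
Assume \eqref{eq:decay} and let $\omega_0\in\cX$. Then \eqref{eq:SNS} has a unique global solution, and the following holds for every $t>0$.
\begin{enumerate}
\item If $\cD<\infty$, the laws of $\omega(t)$ and $z(t)$ are mutually absolutely continuous.
\item If $\cD=\infty$, they are mutually singular.
\end{enumerate}
\end{theorem}

The strongest earlier results we know for $\alpha\le2$ are those of Coe, Hairer and Tolomeo \cite{CHT25}, who treat exact power laws. In our notation, they prove equivalence for $\alpha=2$, $l>-1$, and for $\frac43<\alpha<2$, $l>2-\alpha$. They expect that absolute continuity, up to a possible blow-up, extends to $l>2-3\alpha/2$ when $\alpha>\frac43$. They also remark that oscillating amplitudes defeat their argument and appear to produce singularity. Evaluating \eqref{eq:D} confirms both expectations and locates the exact thresholds.

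\begin{theorem}\label{thm:power}
In the setting of Theorem \ref{thm:main}, let $|\sigma_k|=K_1|k|^{-l}$. The laws of $\omega(t)$ and $z(t)$ are equivalent if $\alpha>1$ and $l>2-3\alpha/2$. In all other cases, including those of equality, they are mutually singular.
\end{theorem}

\begin{theorem}\label{thm:gradient}
In the setting of Theorem \ref{thm:main}, let $l>1-\alpha/2$, which is the condition for $\mu$ to be carried by $L^2$. The laws of $\omega(t)$ and $z(t)$ are equivalent if $\alpha>1$ and
\begin{equation}\label{eq:gradient}
 \sum_{|k|\ge2}|k|^{2-2\alpha}\sum_{i=1,2}\Bigl(\log\frac{|\sigma_{k+e_i}|}{|\sigma_k|}\Bigr)^2<\infty,
\end{equation}
where $e_1,e_2$ is the standard basis. Otherwise they are mutually singular.
\end{theorem}

For example, take $\alpha=2$, $l>0$, $a\ge0$ and
\[
 \sigma_k=|k|^{-l}\Bigl(1+\frac{(-1)^{k_1}}{2\log^a(e+|k|)}\Bigr).
\]
Then equivalence holds exactly when $a>\frac12$. Thus the theorem of \cite{MS05} fails at $\alpha=2$, even if $|k|^l\sigma_k\to1$. The same alternative governs stationary states.

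\begin{corollary}\label{c:ergodic}
Assume \eqref{eq:decay}. If $\cD<\infty$, then \eqref{eq:SNS} has at most one invariant probability measure on $\cX$, and such a measure is equivalent to $\mu$. If $\cD=\infty$, every invariant probability measure on $\cX$ is singular with respect to $\mu$.
\end{corollary}

Several ingredients of the proof are borrowed. The comparison with a twisted equation which preserves $\mu$ is the central idea of \cite{CHT25}. They carry it out through the linearized flow, which is the source of their condition $\alpha>\frac43$. We use instead a feedback whose strength blows up at the final time, as in coupling by change of measure \cite{Wan11}. The feedback acts only on low modes, in the spirit of \cite{EMS01}. Trapping regions come from \cite{MS99}. Hairer, Kusuoka and Nagoji \cite{HKN24} prove singularity for other stochastic PDEs by means of polynomial observables. We follow this principle, but need different observables, since their divergent quantity cancels for the Navier-Stokes nonlinearity with power law forcing. The exact criterion rests on a conditionally Gaussian description of each dyadic shell, Proposition \ref{p:shell}. For related questions, see \cite{GR26} on well-posedness with multiplicative noise and \cite{NT26} on singularity for the unforced equations with random data.

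Section \ref{sec:det} collects deterministic estimates and deduces Theorems \ref{thm:power} and \ref{thm:gradient} from Theorem \ref{thm:main}. In section \ref{sec:prob} we construct the solution, and in section \ref{sec:limit} we describe its small scales. Section \ref{sec:ac} proves equivalence. Section \ref{sec:sing} proves singularity and Corollary \ref{c:ergodic}.

\section{Deterministic Observations}\label{sec:det}
We set
\[
 s=l+\frac\alpha2,\qquad \eta=\max\{1-s,0\}.
\]
Then $q_k\asymp|k|^{-2s}$, $s>0$ and $\eta<\alpha/2$.

Fix a smooth radial $\chi:\RR^2\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $L>0$, let $S_L$ be the Fourier multiplier with symbol $\chi(k/L)$. The letters $M,N$ denote elements of $\{1,2,4,\dots\}$. We put $\Delta_N=S_N-S_{N/2}$, and write $|f|_r=\sup_NN^r\|\Delta_Nf\|_\infty$ for the norm of $\cC^r$. Bernstein inequalities and the usual product rules \cite{BCD11} are used freely.

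A \emph{multiplier of scale $N$} is a Fourier multiplier $m$ with symbol $m(k)=\phi(k/N)$, where $\phi$ is smooth and supported in a fixed annulus. We call $\|\phi\|_{C^6}$ its norm. Estimates involving $m$ are proportional to this norm, which is bounded unless we say otherwise. Applying a multiplier to \eqref{eq:SNS} gives
\begin{equation}\label{eq:block}
 d(m\omega)+(u\cdot\nabla+A)m\omega\,dt=\Gamma_m(\omega)\,dt+m\,dW,\qquad \Gamma_m(f)=[Kf\cdot\nabla,m]f .
\end{equation}
If $\check m$ is the kernel of $m$ on $\RR^2$ and $v$ is divergence free, then
\begin{equation}\label{eq:kernel}
 [v\cdot\nabla,m]g(x)=\int_{\RR^2}\nabla\check m(y)\cdot\bigl(v(x)-v(x-y)\bigr)g(x-y)\,dy .
\end{equation}
Hence $\|[v\cdot\nabla,m]g\|_p\les\|\nabla v\|_\infty\|g\|_p$. With $c>0$ small, depending on the annulus, define
\[
 a_N(f)=\sum_M\min\{1,N/M\}\|\Delta_Mf\|_\infty,\qquad
 b_N(f)=\sum_{M\ge cN}\min\{1,N/M\}\|\Delta_Mf\|_\infty .
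\]
The next two lemmas are proved in Appendix \ref{app:tech}.

\begin{lemma}\label{l:comm}
Let $m$ be a multiplier of scale $N$, or $m=S_N$. For $f,g\in\cC^r$ with $r>-1$,
\[
 \|\Gamma_m(f)\|_\infty\les a_N(f)b_N(f),\qquad
 \|\Gamma_m(f)-\Gamma_m(g)\|_\infty\les a_N(f-g)\bigl(a_N(f)+a_N(g)\bigr).
\]
Moreover, $\|S_{N/8}\Gamma_{S_N}(f)\|_\infty\les b_N(f)^2$.
\end{lemma}

\begin{lemma}\label{l:diss}
Let $p\ge2$ be even, let $f$ be real and smooth, and put $\cE_p(f)=\int f^{p-1}Af$. Then $\cE_p(f)\ge0$, and if $G$ has no modes with $|k|<N/8$,
\[
 \Bigl|\int Gf^{p-1}\Bigr|\les N^{-\alpha/2}\|G\|_p\|f\|_p^{p/2-1}\cE_p(f)^{1/2}.
\]
In particular, $\cE_p(f)\gtrsim N^\alpha\|f\|_p^p$ if $f$ itself has no such modes.
\end{lemma}

The last assertion is a periodic form of the Bernstein inequality of \cite{CMZ07}. We understand \eqref{eq:SNS} in the mild form $\omega(t)=z(t)+\int_0^te^{-(t-t')A}B(\omega(t'))\,dt'$. The following lemma gives pathwise uniqueness.

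\begin{lemma}\label{l:stab}
Let $0<\rho<\alpha/2$. Let $\omega,\omega'$ be mild solutions on $[0,T]$ with linear parts $z,z'$, all four bounded by $R$ in $\cC^{-\rho}$. Then $\sup_t\|\omega-\omega'\|_{H^{-1}}\le C_{R,T}\sup_t|z-z'|_{-\rho}$.
\end{lemma}

\begin{proof}
Put $g=K(z-z')$ and $v=u-u'-g$. Then $v(0)=0$ and, up to a gradient,
\[
 \partial_tv+Av=-u'\cdot\nabla(v+g)-(v+g)\cdot\nabla u .
\]
The right side, read in divergence form, is bounded in $\cC^{-\rho}\subset H^{-\alpha/2}$. So $v\in L^2_tH^{\alpha/2}$ and the energy identity holds. The term $u'\cdot\nabla v$ does not contribute, as one sees by approximating $v$ by $S_Nv$. By duality,
\[
 |\langle v,v\cdot\nabla u\rangle|\les|\nabla u|_{-\rho}\|v\otimes v\|_{B^\rho_{1,1}}\les R\|v\|_2\|v\|_{H^{\alpha/2}} .
\]
The terms containing $g$ contribute at most $CR|g|_{1-\rho}\|v\|_{H^{\alpha/2}}$. Young's and Gronwall's inequalities finish the proof.
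\end{proof}

However irregular $q_k$ is, it decays, and so it has a nonzero slope on average.

\begin{lemma}\label{l:slope}
There are a real $\varphi\in C_c^\infty(\RR^2)$, supported in $[1,\infty)^2$, and $c_0\in(0,\frac12)$ with the following property. Let $N$ be large and let $j\in\Z$ satisfy $|j|\le c_0N$ and $|j/|j|-e_1|\le c_0$. For $\phi$ supported in $\operatorname{supp}\varphi$, put
\[
 I(\phi)=\sum_k\phi(k/N)\frac{j\wedge k}{|j|^2}(q_k-q_{k+j}).
\]
Then $|I(\phi)|\les\|\phi\|_{C^1}N^{2-2s}$, and $I(\phi)\gtrsim N^{2-2s}$ if $\|\phi-\varphi\|_{C^1}\le c_0$. Consequently $\cD=\infty$ whenever $\alpha\le1+\eta$.
\end{lemma}

\begin{proof}
Since $j\wedge(k-j)=j\wedge k$, summation by parts gives
\[
 I(\phi)=\sum_kq_k\frac{j\wedge k}{|j|^2}\Bigl[\phi\Bigl(\frac kN\Bigr)-\phi\Bigl(\frac{k-j}N\Bigr)\Bigr].
\]
This proves the upper bound. If $\|\phi-\varphi\|_{C^1}\le c_0$, it also gives
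\[
 I(\phi)=\sum_kq_k\,(\xi_2\partial_1\varphi)(k/N)+O(c_0N^{2-2s}).
\]
Take $\varphi(\xi)=\varphi_1(\xi_1)\varphi_2(\xi_2)$, where $\varphi_2\ge0$ is a bump in $[1,2]$, and $\varphi_1$ increases from $0$ to $1$ on $[1,2]$, equals $1$ on $[2,\Lambda]$, and decreases to $0$ on $[\Lambda,\Lambda+1]$. The increasing part contributes at least $cN^{2-2s}$. The decreasing part contributes at most $C\Lambda^{-2s}N^{2-2s}$ in modulus. Choose $\Lambda$ large and then $c_0$ small.

By Cauchy-Schwarz, the lower bound on $I(\varphi)$ implies
\[
 \sum_{k/N\in\operatorname{supp}\varphi}\frac{(j\wedge k)^2}{|j|^4}\Bigl(\frac{q_{k+j}}{q_k}-1\Bigr)^2\gtrsim N^2 .
\]
The sum of $q_j$ over the admissible $j$ is $\gtrsim N^{2\eta}$. So each large scale $N$ contributes at least $cN^{2(1+\eta-\alpha)}$ to $\cD$, and each $k$ is counted at boundedly many scales.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:power} and \ref{thm:gradient}, given Theorem \ref{thm:main}]
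The condition in Theorem \ref{thm:power} is $\alpha>1+\eta$, and $\cD=\infty$ when it fails. For a power law, $|q_{k+j}/q_k-1|\les|j|/|k|$. Hence $\cD\les\sum_k|k|^{-2\alpha}\sum_{|j|\le|k|}q_j$, which is finite if $\alpha>1+\eta$.

In Theorem \ref{thm:gradient} we have $s>1$, and by Lemma \ref{l:slope} we may assume $\alpha>1$. Then powers of $|k|$ satisfy \eqref{eq:gradient}, so we may replace $|\sigma|$ by $q$ there. In \eqref{eq:D}, the ratio $q_{k+j}/q_k$ is bounded above and below, so we may replace $q_{k+j}/q_k-1$ by $\log(q_{k+j}/q_k)$.

Suppose \eqref{eq:gradient} holds. Join $0$ to $j$ by a monotone lattice path and translate it by $k$. Cauchy-Schwarz along the path gives $\sum_{|k|\ge2|j|}|k|^{2-2\alpha}\log^2(q_{k+j}/q_k)\les|j|^2$. Thus $\cD\les\sum_jq_j<\infty$. Conversely, for large $k$, at least two sides $j$ of the triangle with vertices $k$, $k+e_1$, $k+e_1+e_2$ satisfy $|j\wedge k|\gtrsim|k|$. The increments of $\log q$ along these sides control the increment along the third. So $\cD<\infty$ implies \eqref{eq:gradient}.
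\end{proof}

\section{Probabilistic Estimates}\label{sec:prob}
The forcing may inject enstrophy at an infinite rate. We therefore control the solution by a trapping region, which it leaves only with small probability. Let $\cX_s=\bigcap_{r<s-1}\cC^r$. The stochastic convolution $\zeta(t)=z(t)-e^{-tA}\omega_0$ is continuous in $\cC^r$ for all $r<s-1$, by Kolmogorov's criterion.

\begin{proposition}\label{p:global}
For $\omega_0\in\cX$, equation \eqref{eq:SNS} has a unique adapted solution with paths in $C([0,\infty);\cC^{-\rho})$ for some $\rho<\alpha/2$. For each $r<s-1$, its paths are continuous in $\cC^r$ on $(0,\infty)$, and on $[0,\infty)$ if $\omega_0\in\cX_s$.
\end{proposition}

\begin{proof}
Fix $T$. First replace $\omega_0$ and $W$ by $S_n\omega_0$ and $S_nW$. Then $z$ is smooth in space, and the maximum principle bounds $\|\omega-z\|_\infty$. The Beale-Kato-Majda argument \cite{MB02} gives a global solution which is smooth in space. We estimate it uniformly in $n$.

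For $f=m\omega$ with $m=\Delta_N$ or $m=S_N$, and $p$ even, It\^o's formula gives
\begin{equation}\label{eq:ito}
 d\|f\|_p^p=p\Bigl[-\cE_p(f)+\int\Gamma_m(\omega)f^{p-1}+\frac{p-1}2e_m\int f^{p-2}\Bigr]dt+d\cM,
\end{equation}
where $\cM$ is a local martingale and $0\le e_m\le\sum_k|m(k)\sigma_k|^2$. If $m=\Delta_N$, then $e_m\les N^{\alpha+2-2s}$, and Lemma \ref{l:diss} and Young's inequality yield
\begin{equation}\label{eq:itoblock}
 d\|f\|_p^p\le N^\alpha\Bigl[-c\|f\|_p^p+C\bigl(N^{-\alpha}\|\Gamma_m(\omega)\|_\infty+N^{1-s}\bigr)^p\Bigr]dt+d\cM .
\end{equation}

\emph{Step 1: the trapping region.} Choose $\rho\in(\eta,\alpha/2)$ such that $\omega_0\in\cC^r$ for some $r>-\rho$. Choose $a\in(\alpha/2+\rho,\alpha)$, then $a'\in(a/\alpha,1)$, and put $\Lambda=(\alpha+1)/(1-a')$. For $p$ and then $M$ large, consider the region
\[
 \|S_M\omega\|_p\le M^a,\qquad \|\Delta_N\omega\|_\infty\le E_N:=N^\rho\max\{1,(M/N)^\Lambda\}\quad\text{for all }N .
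\]
Let $T_*$ be the first time one of these becomes an equality, or $T$ if that is smaller. Inside the region, $\|\Delta_N\omega\|_\infty\les N^{2/p}M^a$ for $N\le M/2$. Hence, for all $N$,
\[
 a_N(\omega)\les M^{a+2/p}+N^\rho,\qquad b_N(\omega)\les E_N .
\]

If $N<M^{a'}$, then $E_N\ge M^{\alpha+1}$, and equality in the $N$-th constraint is impossible. If $N\ge M^{a'}$, Lemma \ref{l:comm} gives
\[
 \|\Delta_N\omega_0\|_\infty+N^{-\alpha}\|\Gamma_{\Delta_N}(\omega)\|_\infty+N^{1-s}\les N^{-\delta}E_N,
\]
where $\delta>0$ does not depend on $p$ once $p$ is large. By \eqref{eq:itoblock} and Bernstein's inequality, $\EE\|\Delta_N\omega(T_*)\|_\infty^p\les N^{2+\alpha-\delta p}E_N^p$. For $\delta p\ge5$, the probability that one of these constraints is attained at time $T_*$ is $O(M^{-a'})$.

Now let $f=S_M\omega$, and split $\Gamma_{S_M}(\omega)=G'+G$ with $G'=S_{M/8}\Gamma_{S_M}(\omega)$. By Lemma \ref{l:comm}, $\|G'\|_\infty\les M^{2\rho}$ and $\|G\|_\infty\les M^{a+2/p+\rho}$. Also $e_{S_M}\les M^{\alpha+2\rho}$. Applying Lemma \ref{l:diss} to $G$, we bound the drift in \eqref{eq:ito}, up to time $T_*$, by
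\[
 CM^{ap}\bigl(M^{2\rho-\alpha+4/p}+M^{2\rho-a}+M^{\alpha+2\rho-2a}\bigr).
\]
The three exponents are negative for $p$ large. Since $\|S_M\omega_0\|_p\les M^\rho$, the probability that $\|S_M\omega(T_*)\|_p=M^a$ tends to $0$ as $M\to\infty$. Thus $\sup_{[0,T]}|\omega|_{-\rho}$ is bounded in probability, uniformly in $n$.

\emph{Step 2: regularity.} Suppose that $\sup_{[t_0,T]}|\omega|_r$ is bounded in probability for some $r\in[-\rho,s-1)$. Let $T_*$ now be the first time after $t_0$ at which $|\omega|_r\ge R$. Before this time, $\|\Gamma_{\Delta_N}(\omega)\|_\infty\les R^2N^{\rho-r}$. Put $r_1=\min\{r+\alpha/2,s-1\}$. For $t_1>t_0$, the damping in \eqref{eq:itoblock} gives $\EE[\|\Delta_N\omega(t_1)\|_p^p;\,T_*>t_1]\les N^{-r_1p}$. Optional stopping in \eqref{eq:itoblock} then gives, for $r'<r_1$,
\[
 \PP\Bigl(T_*>T,\ \sup_{[t_1,T]}\|\Delta_N\omega\|_\infty\ge N^{-r'}\Bigr)\les N^{2+\alpha-(r_1-r')p}.
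\]
This is summable for $p$ large, so $\sup_{[t_1,T]}|\omega|_{r'}$ is bounded in probability. Finitely many iterations reach any exponent below $s-1$. If $\omega_0\in\cX_s$, we may take $t_0=t_1=0$ throughout.

\emph{Step 3: the limit.} By Step 1 and Lemma \ref{l:stab}, the approximations are Cauchy in probability in $C([0,T];H^{-1})$. By interpolation they converge in the spaces $\cC^r$ above, with an arbitrarily small loss in the exponent. The velocities converge uniformly, so the limit solves \eqref{eq:SNS}.
\end{proof}

Pathwise uniqueness gives the Markov property, and $\omega(t)\in\cX_s$ for $t>0$. From now until section \ref{sec:end} we fix $\omega_0\in\cX_s$ and $T>0$. For small $\eps>0$ and large $R$, let
\[
 T_R=\inf\{t:|\omega(t)|_{s-1-\eps/2}+|z(t)|_{s-1-\eps/2}\ge R\},\qquad\Omega_R=\{T_R>T\},
\]
and write $\EE_RY=\EE[Y;\Omega_R]$. Then $\PP(\Omega_R)\to1$ as $R\to\infty$. Before time $T_R$, for $m$ of scale $N$,
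\begin{equation}\label{eq:apriori}
\begin{gathered}
 \|m\omega\|_\infty\les N^{1-s+\eps},\qquad\|u-S_Lu\|_\infty\les L^{-s+\eps},\\
 a_N(\omega)\les N^{\eta+\eps},\qquad\|\Gamma_m(\omega)\|_\infty\les N^{1-s+\eta+2\eps}.
\end{gathered}
\end{equation}
Constants may now depend on $R$, $T$ and $\eps$. We take $\eps$ as small as needed in terms of $\alpha$ and $s$. The letter $\delta$ denotes a positive exponent which may decrease from line to line.

\section{Limit Theorem}\label{sec:limit}
In this section we assume $\alpha>1+\eta$. We show that a dyadic shell of $\omega$ is close, in the Cameron-Martin norm of $\mu$, to a passive scalar carried by an independent velocity. Put
\[
 \delta_0=\alpha-1-\eta,\qquad\kappa=\min\Bigl\{\frac12,\frac{\delta_0}{2s}\Bigr\},\qquad L=L(N)=N^{1-\kappa},
\]
and note that $2-s-\alpha\le-\delta_0$. Fix $N_0$ such that $L\le2^{-12}N$ for $N\ge N_0$. Estimates on $\Omega_R$ are asserted for $N$ large, depending on $R$.

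Let $\cG_N$ be the $\sigma$-field generated by the $\beta_k$ with $|k|\le N/64$. Let $\omega^N$ solve \eqref{eq:SNS} with forcing $S_{N/128}W$ and initial condition $\omega_0$, and let $u^N=K\omega^N$. These are $\cG_N$-measurable. On $\Omega_R$, the linear parts of $u$ and $u^N$ differ by $O(N^{r-s+\eps/2})$ in $\cC^r$, for $0<r\le s-\eps$. The space $\cC^r$ is an algebra, and $e^{-tA}\dv$ has norm $O(t^{-1/\alpha})$ on it, which is integrable. We apply the singular Gronwall inequality to the mild form of the velocity equation, first with $r=s-\eps$ and a continuity argument, and then with $r=\eps$. This gives, on $\Omega_R$ and for $t\le T$,
\begin{equation}\label{eq:uN}
 |u^N|_{s-\eps}<C_R,\qquad|u-u^N|_\eps\les N^{-s+2\eps}.
\end{equation}

Let $v=S_Lu^N$ until $|u^N|_{s-\eps}$ first reaches $C_R$, and $v=0$ afterwards. Then $v$ is $\cG_N$-measurable, and always $\|v\|_\infty\les1$ and $\|\nabla v\|_\infty\les N^{\eta+\eps}$. Let $\Pi$ project onto the modes $N/16\le|k|\le16N$, and define $\theta=\theta^N$ by
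\[
 d\theta+\bigl(\Pi(v\cdot\nabla\theta)+A\theta\bigr)dt=\Pi\,dW,\qquad\theta(0)=0 .
\]
The noise $\Pi W$ is independent of $\cG_N$, and the propagator of this equation contracts $L^2$ at rate $cN^\alpha$. Therefore
\begin{equation}\label{eq:cov}
 \text{given $\cG_N$, $\theta(t)$ is centered Gaussian with covariance at most $CN^{-2s}\,\mathrm{Id}$.}
\end{equation}

\begin{proposition}\label{p:shell}
Uniformly for $t\in[T/2,T]$:
\begin{enumerate}
\item[(a)] $\sum_{|j|\le2L}|\omega_j(t)-\omega^N_j(t)|^2/q_j\les N^{-\delta}$ on $\Omega_R$;
\item[(b)] $\EE_R\sum_{N/4\le|k|\le4N}|\omega_k(t)-\theta_k(t)|^2/q_k\les N^{-\delta}$;
\item[(c)] $\EE_R|\omega_k(t)-z_k(t)|^2\les|k|^{-\delta}q_k$, and hence $\EE_R|\omega_k(t)|^2\les q_k$, for all $k$;
\item[(d)] $\EE_R|\omega_j(t)-\omega_j(T)|^2\les N^{-\delta}\bigl(1+N^\alpha(T-t)\bigr)q_j$ for $|j|\le2L$.
\end{enumerate}
\end{proposition}

\begin{proof}
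(a) For $M\le4L$, the noise cancels in the equation for $f=\Delta_M(\omega-\omega^N)$:
\[
 (\partial_t+u\cdot\nabla+A)f=\Gamma_{\Delta_M}(\omega)-\Gamma_{\Delta_M}(\omega^N)-(u-u^N)\cdot\nabla\Delta_M\omega^N,\qquad f(0)=0 .
\]
By \eqref{eq:uN}, $a_M(\omega-\omega^N)\les MN^{-s+2\eps}$. So Lemma \ref{l:comm} bounds the right side by $CM^{1+\eta+\eps}N^{-s+2\eps}$. The $L^2$ energy inequality gains a factor $M^{-\alpha}$, whence $M^s\|f\|_2\les M^sN^{-s+2\eps}$. The sum over $M\le4L$ is $O(N^{-\kappa s+2\eps})$.

(b) Let $m$ be a real even multiplier of scale $N$, equal to $1$ for $N/4\le|k|\le4N$ and supported in $N/8\le|k|\le8N$. Then $m\Pi=m$, and $f=m(\omega-\theta)$ solves
\[
 (\partial_t+v\cdot\nabla+A)f=\Gamma_m(\omega)-(u-v)\cdot\nabla m\omega-[v\cdot\nabla,m]\theta .
\]
Measure the right side in $L^2(\Omega_R\times\mathbf T^2)$. By \eqref{eq:apriori}, \eqref{eq:kernel} and \eqref{eq:cov}, the first and third terms are $O(N^{1-s+\eta+2\eps})$. The second is $O(N^{2-2s+\kappa s+3\eps})$. The energy inequality gains $N^{-\alpha}$, and the contribution of $f(0)$ is exponentially small for $t\ge T/2$. So $N^sf(t)$ has norm $O(N^{-\delta_0/2+3\eps})$.

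(c) Any finite set of modes is bounded on $\Omega_R$, so let $N\le|k|<2N$ with $N$ large. We have
\[
 \theta_k(t)-\zeta_k(t)=-\int_0^te^{-\lambda_k(t-t')}(v\cdot\nabla\theta)_k(t')\,dt' .
\]
Since $(v\cdot\nabla\theta)_k=-\langle\theta,v\cdot\nabla e^{ik\cdot x}\rangle$, its second moment is $O(N^{2-2s})$ by \eqref{eq:cov}. Hence $\EE|\theta_k-\zeta_k|^2\les N^{2-2\alpha}q_k$. The difference $z_k-\zeta_k$ is exponentially small, and (b) gives the claim.

(d) Let $\tau=T-t$. The increment of $z_j$ has second moment $\les\lambda_j\tau q_j\les N^{-\kappa\alpha}N^\alpha\tau q_j$. On $\Omega_R$, the time derivative of $\omega_j-z_j$ is bounded by a power of $|j|$. Together with (c), this bounds the second moment of the increment of $\omega_j-z_j$ by $Cq_j\min\{|j|^{-\delta},|j|^C\tau^2\}$. This is $\les q_j\tau^{\delta'}\le q_jN^{-\alpha\delta'}(1+N^\alpha\tau)$ for some $\delta'\in(0,1)$.
\end{proof}

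We will also need $\cD$ scale by scale. For $0<|j|\le|k|/2$, put
\[
 c_{jk}=\frac{(j\wedge k)(q_{k+j}-q_k)}{|j|^2(\lambda_k+\lambda_{k+j})\sqrt{q_kq_{k+j}}},
\]
so that $q_jc_{jk}^2$ is comparable to the $(j,k)$ term of \eqref{eq:D}. For $N\ge N_0$, let
\[
 d_N^2=\sum_{N\le|k|<2N}\ \sum_{|j|\le L}q_jc_{jk}^2,\qquad
 \hat d_N^2=\sum_{N/16\le|k|\le16N}\ \sum_{|j|\le2L}q_jc_{jk}^2 .
\]
Since $|c_{jk}|\les|k|^{1-\alpha}/|j|$, the terms with $|k|\asymp N$ and $|j|\gtrsim L$ add up to $O(N^{4-2\alpha}L^{-2s})=O(N^{-\delta_0})$. Hence
\begin{equation}\label{eq:dN}
 \cD<\infty\iff\sum_Nd_N^2<\infty,\qquad\hat d_N^2\les N^{-\delta_0}+\sum_{N/16\le M\le16N}d_M^2\quad(N\ge16N_0).
\end{equation}

\section{Absolute Continuity}\label{sec:ac}
In this section we assume $\cD<\infty$ and prove that the law of $\omega(T)$ is equivalent to $\mu$. By Lemma \ref{l:slope} we have $\alpha>1+\eta$, so section \ref{sec:limit} applies.

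\subsection{An Equation which Preserves $\mu$}
Let $Q$ be the multiplier with symbol $q_k$. Choose real even multipliers $\phi_N$ of scale $N$, supported in $N/2\le|k|\le2N$, with $\sum_N\phi_N^2=1$ on $\Z$. Our version of the twisted nonlinearity of \cite{CHT25} is
\[
 \tilde B(f)=-\sum_NQ^{1/2}\phi_N\,(S_{L(N)}Kf\cdot\nabla)\,\phi_NQ^{-1/2}f .
\]
For the rest of this section, set
\[
 r=s-1-\eps,\qquad\vartheta=\frac{1+\eta+2\eps}\alpha<1,\qquad\gamma=2\vartheta+\frac{2(l-r)}\alpha .
\]
Because $\alpha\le2$, we have $l>r$ and $\gamma>1$. For $F=B$ and for $F=\tilde B$,
\begin{equation}\label{eq:lip}
 \|F(f)-F(g)\|_{H^{r-\alpha\vartheta}}\les(\|f\|_{H^r}+\|g\|_{H^r})\|f-g\|_{H^r}.
\end{equation}
For $B$ this is the product rule $H^{s-\eps}\cdot H^{s-\eps}\subset H^{s-\eta-3\eps}$. For $\tilde B$ it follows shell by shell from $\|S_LKf\|_\infty\les N^{\eta+2\eps}\|f\|_{H^r}$. Since $\vartheta<1$, the equation
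\begin{equation}\label{eq:F}
 dX=(-AX+F(X))\,dt+dW
\end{equation}
is pathwise locally well posed in $H^r$ for either choice of $F$.

\begin{lemma}\label{l:twisted}
Let $w(0)$ have law $\mu$ and be independent of $W$. Then the solution $w$ of \eqref{eq:F} with $F=\tilde B$ is almost surely global, and $w(t)$ has law $\mu$ for all $t$.
\end{lemma}

\begin{proof}
Let $P_n$ project onto $|k|\le n$, and let $w^n$ solve the equation with nonlinearity $P_n\tilde B(P_n\,\cdot)$. This finite dimensional vector field conserves $\|Q^{-1/2}P_nf\|_2^2$, because transport is antisymmetric. It is also divergence free. Indeed, the coefficient of $f_jf_\ell$ in mode $j+\ell$ contains the factor $j\wedge\ell$, so the $k$-th component does not depend on $f_{\pm k}$. Thus $w^n$ is global and has law $\mu$ at all times.

By \eqref{eq:lip} and H\"older's inequality, for $p>1/(1-\vartheta)$,
\[
 \sup_{t\le T}\|w^n\|_{H^r}\le\sup_{t\le T}\|e^{-tA}w(0)+\zeta(t)\|_{H^r}+C\Bigl(\int_0^T\|w^n\|_{H^r}^{2p}dt\Bigr)^{1/p}.
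\]
The expectation of the right side is finite and does not depend on $n$. By \eqref{eq:lip} and Gronwall's inequality, $w^n\to w$ in $H^r$, uniformly on compact subintervals of the lifetime of $w$. Fatou's lemma now rules out blow-up before time $T$, and the law passes to the limit.
\end{proof}

Let $Z=B-\tilde B$. The next lemma is where the convergence of $\cD$ is used.

\begin{lemma}\label{l:cost}
For $X=\omega$ and for $X=w$, almost surely
\begin{equation}\label{eq:cost}
 \int_0^T\sum_k\frac{|k|^{2l}\,|Z(X(t))_k|^2}{(1+\lambda_k(T-t))^\gamma}\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The path $Z(X)$ is bounded in $H^{r-\alpha\vartheta}$, and $2l-\alpha\gamma=2(r-\alpha\vartheta)$. So only $t\ge T/2$ and large frequencies matter. We have $Z=\sum_NZ^N$, where
\begin{align*}
 Z^N(f)&=\phi_N\bigl[\Gamma_{\phi_N}(f)-(Kf-S_LKf)\cdot\nabla\phi_Nf\bigr]+H_N(S_LKf)f,\\
 H_N(v)&=\phi_N\bigl[Q^{1/2}(v\cdot\nabla)Q^{-1/2}-v\cdot\nabla\bigr]\phi_N .
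\end{align*}
The measures $\pi_N(dt)=N^\alpha(1+N^\alpha(T-t))^{-\gamma}dt$ on $[T/2,T]$ have bounded mass, as $\gamma>1$. It suffices to show that
\begin{equation}\label{eq:cost2}
 \sum_NN^{2s-2\alpha}\int\|Z^N(X(t))\|_2^2\,\pi_N(dt)<\infty .
\end{equation}
As in the proof of Proposition \ref{p:shell}(b), the bracket in $Z^N(f)$ has norm $\les N^{\alpha-s-\delta}|f|_{s-1-\eps}^2$. For divergence free $v$ with frequencies at most $2L$, the entry $(k+j,k)$ of $H_N(v)$ has modulus $\les N^\alpha|c_{jk}||(\curl v)_j|$. Thus the operator and Hilbert-Schmidt norms on $L^2$ satisfy
\begin{equation}\label{eq:HN}
 \|H_N(v)\|\les N\|v\|_\infty,\qquad
 \|H_N(v)\|_{\HS}^2\les N^{2\alpha}\sum_{N/2\le|k|\le2N}\ \sum_{|j|\le2L}c_{jk}^2|(\curl v)_j|^2 .
\end{equation}

Under $\mu$, the field $S_LKf$ is independent of the modes of $f$ on which $H_N$ acts. Hence $\EE\|Z^N(w(t))\|_2^2\les N^{2\alpha-2s}(N^{-\delta}+\hat d_N^2)$, and \eqref{eq:dN} gives \eqref{eq:cost2} for $w$.

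For $\omega$, use $v$ and $\theta$ from section \ref{sec:limit} to write
\[
 H_N(S_Lu)\omega=H_N(S_Lu-v)\omega+H_N(v)(\omega-\theta)+H_N(v)\theta .
\]
On $\Omega_R$, the first term has norm $\les N^{2-2s+3\eps}\le N^{\alpha-s-\delta}$, by \eqref{eq:uN}. The second obeys the same bound in mean square, by Proposition \ref{p:shell}(b). Let $Y_N=N^{2s-2\alpha}\int\|H_N(v)\theta\|_2^2\,d\pi_N$ be the contribution of the third. By \eqref{eq:cov},
\[
 \EE[Y_N\mid\cG_N]\les N^{-2\alpha}\int\|H_N(v)\|_{\HS}^2\,d\pi_N .
\]
By \eqref{eq:HN} and Proposition \ref{p:shell}(a),(c), the $\EE_R$-expectation of the right side is $O(\hat d_N^2)$. So $\sum_N\EE[Y_N\mid\cG_N]<\infty$ almost surely on $\Omega_R$. By Lemma \ref{l:lenglart}, the same holds for $\sum_NY_N$. Let $R\to\infty$.
\end{proof}

\subsection{Coupling at Time $T$}
\begin{proposition}\label{p:equiv}
The laws of $\omega(T)$ and $w(T)$ are equivalent.
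\end{proposition}

\begin{proof}
Let $(X,Y)$ be $(\omega,w)$ or $(w,\omega)$, and let $F_X,F_Y$ be the corresponding nonlinearities. We steer the equation of $Y$ from $Y(0)$ to $X(T)$ with an adapted control of finite energy.

Write $\tau=T-t$. Split $F_X(X)-F_Y(X)=\pm Z(X)$ as $Z^\le+Z^>$, where $Z^\le$ consists of the modes with $\lambda_k\tau\le1$. Fix $R$. Let $T_*$ be the first time at which $\|X\|_{H^r}\ge R$, with $T_*=0$ if $\|Y(0)\|_{H^r}\ge R$. For a large constant $\Lambda$ and $t<T_*\wedge T$, solve
\[
 \partial_tg_k=-\max\{\lambda_k,\Lambda/\tau\}g_k+\bigl[F_Y(X+g)-F_Y(X)-Z^>\bigr]_k,\qquad g(0)=Y(0)-X(0).
\]
Then $X+g$ starts at $Y(0)$ and solves the equation of $Y$ with $dW$ replaced by $dW+h\,dt$, where
\[
 h_k=Z_k^\le-(\Lambda/\tau-\lambda_k)_+\,g_k .
\]
The linear propagator of $g_k$ from time $T-\tau'$ to time $T-\tau$ is at most $e^{-\lambda_k(\tau'-\tau)/2}(\tau/\tau')^{\Lambda/2}$. Regard $\mathsf g=\|g\|_{H^r}$ and $\mathsf z=\|Z^>\|_{H^{r-\alpha\vartheta}}$ as functions of $\tau$, extended by zero for $\tau>T$. Duhamel's formula, \eqref{eq:lip} and the substitution $\tau'=\tau y$ give
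\begin{equation}\label{eq:volterra}
 \mathsf g(\tau)\le2R\Bigl(\frac\tau T\Bigr)^\Lambda+C\tau^{1-\vartheta}\int_1^\infty\frac{\bigl[(R+\mathsf g)\mathsf g+\mathsf z\bigr](\tau y)}{(y-1)^\vartheta\,y^{\Lambda/2}}\,dy,
\end{equation}
with $C$ independent of $\Lambda$. Here $\mathsf z\les R^2$, and $\int_1^\infty(y-1)^{-\vartheta}y^{-\Lambda/2}dy\to0$ as $\Lambda\to\infty$. For $\Lambda$ large in terms of $R$, a continuity argument shows that $g$ exists up to $T_*\wedge T$ and that $\mathsf g\le3R$. Then \eqref{eq:volterra} gives $\mathsf g(\tau)\les\tau^{1-\vartheta}$. So on $\{T_*>T\}$, the path $X+g$ extends continuously to $[0,T]$ and ends at $X(T)$.

It remains to bound the energy of $h$. Put $a=1+(l-r)/\alpha$, $V=\tau^{-a}\mathsf g$ and $G=\tau^{-\gamma/2}\mathsf z$. The feedback acts only on modes with $|k|\les\tau^{-1/\alpha}$, so
\[
 \|h\|_{H^l}\le\|Z^\le\|_{H^l}+C_\Lambda V .
\]
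Both $\|Z^\le\|_{H^l}$ and $G$ are square integrable in time by \eqref{eq:cost}. Since $\gamma/2=a+\vartheta-1$, inequality \eqref{eq:volterra} implies, for $\Lambda\ge a$,
\[
 V(\tau)\le C+C\int_1^\infty(y-1)^{-\vartheta}y^{a-\Lambda/2}(V+G)(\tau y)\,dy,
\]
again with $C$ independent of $\Lambda$. Take the norm in $L^2(\tau_0,T)$, where $\tau_0>T-T_*\wedge T$, and use Minkowski's inequality. For $\Lambda$ large, the term containing $V$ is absorbed by the left side. This gives $\|V\|_{L^2}\les1+\|G\|_{L^2}$, uniformly in $\tau_0$. Setting $h=0$ after $T_*$, we conclude that $\int_0^T\|h\|_{H^l}^2dt<\infty$ almost surely.

Let $E$ be a Borel set with $\PP(Y(T)\in E)=0$. Consider the map which sends a path in $C([0,T];H^r)$ to its initial value and to the forcing, in $C([0,T];H^{r-2})$, for which it solves the equation of $Y$. This map is continuous, and it is injective by pathwise uniqueness. By the Lusin-Souslin theorem, the image $\mathcal N$ of the paths ending in $E$ is Borel. The pair $(Y(0),W)$ lies in $\mathcal N$ with probability zero. By Lemma \ref{l:girsanov}, so does $(Y(0),W+\int_0^\cdot h)$. Hence $\PP(X(T)\in E,\,T_*>T)=0$. Let $R\to\infty$.
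\end{proof}

\section{Singularity and Ergodicity}\label{sec:sing}
We now prove the converse, in a form which is uniform in the initial condition.

\begin{proposition}\label{p:sing}
If $\cD=\infty$, there are Borel sets $E_n$ such that $\mu(E_n)\to0$ and $\PP(\omega(T)\in E_n)\to1$ for every $\omega_0\in\cX_s$.
\end{proposition}

We will use that each $\omega_j(T)$ has a density. This follows from Lemma \ref{l:girsanov}, with $h$ consisting of the modes $\pm j$ of $B(\omega)$.

\subsection{Singularity when $\alpha>1+\eta$}
We use the notation of section \ref{sec:limit}. For $N\ge N_0$ and $0<|j|\le L$, put
\[
 X_j(\xi)=\sum_{N\le|k|<2N}c_{jk}\,\xi_{k+j}\bar\xi_k,\qquad
 \Phi_N(f)=\sum_{|j|\le L}\bar f_j\,X_j(Q^{-1/2}f).
\]
Let $C_{N,j}=\sum_{N\le|k|<2N}c_{jk}^2$, so that $d_N^2=\sum_jC_{N,j}q_j$. Let $G(f)$ be the matrix of the quadratic form $\sum_j\bar f_jX_j$. Then $\|G(f)\|_{\HS}^2=\sum_jC_{N,j}|f_j|^2$. Recall that a quadratic form in a centered Gaussian vector with bounded covariance has variance at most a constant times its squared Hilbert-Schmidt norm.

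\emph{Step 1: the covariance of $\theta$.} Let $\mathsf C_{k',k}=\EE[\theta_{k'}\bar\theta_k\mid\cG_N]$. On the range of $\Pi$, put $\mathsf E=\mathsf C-Q$ and $U=-\Pi(v\cdot\nabla)\Pi$. The matrix $U$ is skew-adjoint, $\|U\|\les N$, and
\[
 \partial_t\mathsf E=-A\mathsf E-\mathsf EA+[U,\mathsf E]+[U,Q],\qquad
 [U,Q]_{k+j,k}=(\lambda_k+\lambda_{k+j})\sqrt{q_kq_{k+j}}\,c_{jk}(\curl v)_j .
\]
Measure matrices in the norm $(\EE_R\|\cdot\|_{\HS}^2)^{1/2}$. By Proposition \ref{p:shell}(a),(c), $[U,Q]=O(N^{\alpha-2s}\hat d_N)$ on $[T/2,T]$. By \eqref{eq:cov}, $\mathsf E(T/2)=O(N^{1-2s})$. The map $[U,\cdot]$ is skew-adjoint for the Hilbert-Schmidt product, so
\[
 \mathsf E(t)=O\bigl(N^{-2s}\hat d_N+N^{1-2s}e^{-cN^\alpha(t-T/2)}\bigr).
\]
Now apply Duhamel's formula on $[T/2,T]$, treating both commutators as sources. Up to exponentially small terms, $[U,\mathsf E]$ contributes $O(N^{1-\alpha}N^{-2s}\hat d_N)$ to $\mathsf E(T)$. For $|j|\le L$ we have $(\curl v)_j=\omega^N_j$ on $\Omega_R$, and Proposition \ref{p:shell}(a),(d) allow us to replace this by $\omega_j(T)$ in the contribution of $[U,Q]$. We obtain
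\begin{equation}\label{eq:covT}
 \EE_R\sum_{N\le|k|<2N}\ \sum_{0<|j|\le L}\Bigl|\frac{\mathsf C_{k+j,k}(T)}{\sqrt{q_kq_{k+j}}}-c_{jk}\,\omega_j(T)\Bigr|^2\les N^{-\delta}(1+\hat d_N^2).
\end{equation}

\emph{Step 2: expansion of $\Phi_N$.} All processes are now evaluated at time $T$. Let $\xi=Q^{-1/2}\theta$, $\bar X_j=\EE[X_j(\xi)\mid\cG_N]$ and $X_j^\circ=X_j(\xi)-\bar X_j$. Put $F_N=\sum_j\overline{\omega^N_j}X_j^\circ$. We claim that, almost surely on $\Omega_R$ and with a random constant,
\begin{equation}\label{eq:expansion}
 \Phi_N(\omega)=\sum_{|j|\le L}C_{N,j}|\omega_j|^2+F_N+O\bigl(N^{-\delta}(1+\hat d_N^2)\bigr).
\end{equation}
Write $Y_N\prec y_N$ if $Y_N=O(N^{\eps'}y_N)$ almost surely on $\Omega_R$, for every $\eps'>0$. As $N$ is dyadic, the Borel-Cantelli lemma gives this whenever $\EE_R|Y_N/y_N|$ is bounded. There are three errors in \eqref{eq:expansion}.

First, $\sum_j\bar\omega_j(\bar X_j-C_{N,j}\omega_j)\prec N^{-\delta}(1+\hat d_N^2)$, by \eqref{eq:covT} and Cauchy-Schwarz in $(j,k)$.

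Second, $\EE|X_j^\circ|^2\les C_{N,j}$ by \eqref{eq:cov}. So Proposition \ref{p:shell}(a) and Cauchy-Schwarz in $j$ give $\sum_j|\omega_j-\omega^N_j||X_j^\circ|\prec N^{-\delta}d_N$.

Third, let $g$ be the restriction of $Q^{-1/2}(\omega-\theta)$ to $N/4\le|k|\le4N$. Then
\[
 \Bigl|\Phi_N(\omega)-\sum_j\bar\omega_jX_j(\xi)\Bigr|\le\bigl(\|G(\omega)\xi\|_2+\|G(\omega)^*\xi\|_2\bigr)\|g\|_2+\|G(\omega)\|_{\HS}\|g\|_2^2 .
\]
By Proposition \ref{p:shell}, $\|g\|_2\prec N^{-\delta}$ and $\|G(\omega)\|_{\HS}\prec d_N$. Conditioning on $\cG_N$ gives $\|G(\omega^N)\xi\|_2\prec\|G(\omega^N)\|_{\HS}\prec d_N$. If $G_j$ is the matrix of $X_j$, part (a) of the same proposition gives
\[
 \|G(\omega-\omega^N)\xi\|_2\les\Bigl(\sum_jq_j\|G_j\xi\|_2^2\Bigr)^{1/2}\prec d_N .
\]
The same bounds hold for the adjoints, and \eqref{eq:expansion} follows.

\emph{Step 3: summing the scales.} For dyadic $n$, let $\cD_n=\sum_{N_0\le N\le n}d_N^2$. By \eqref{eq:dN}, $\cD_n\to\infty$. Since $\cD_n$ grows at most polynomially, there is a sequence of $n\to\infty$ along which $\cD_{16n}\le C\cD_n$. Along this sequence, define
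\[
 E_n=\Bigl\{f:\Bigl|\sum_{N_0\le N\le n}\Phi_N(f)\Bigr|\ge\cD_n^{3/4}\Bigr\}.
\]
Under $\mu$, the variable $\Phi_N$ has second moment $O(d_N^2)$. It depends only on the modes $|k|\le4N$, and it is centered given the modes $|k|\le N/64$. So the sum has second moment $O(\cD_n)$, and $\mu(E_n)\to0$.

Next, sum \eqref{eq:expansion} over $N\le n$. The finitely many $N$ to which section \ref{sec:limit} does not apply contribute $O(1)$. By \eqref{eq:dN}, the errors add up to $o(\cD_{16n})=o(\cD_n)$. Each $F_N$ is $\cG_{2^{10}N}$-measurable and centered given $\cG_N$. Its conditional variance is $\les\|G(\omega^N)\|_{\HS}^2$, which has $\EE_R$-expectation $O(d_N^2)$. By Lemma \ref{l:lenglart}, $\sum_{N\le n}F_N=O(\cD_n^{1/2})$ in probability on $\Omega_R$.

The main terms add up to $\cD_n\mathsf A_n$, where $\mathsf A_n$ is a deterministic convex combination of the variables $|\omega_j|^2/q_j$. If $\mathsf A_n<a/2$, then at least half of the weight is on indices with $|\omega_j|^2<aq_j$. By Markov's inequality,
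\[
 \PP(\Omega_R,\ \mathsf A_n<a/2)\le2\sup_j\PP(\Omega_R,\ |\omega_j|^2<aq_j).
\]
The right side tends to $0$ with $a$. For large $j$ this follows from Proposition \ref{p:shell}(c), because $z_j/\sqrt{q_j}$ has a uniformly bounded density. Each of the remaining $\omega_j$ has a density. Hence $\PP(\Omega_R,\ \omega(T)\notin E_n)\to0$. The sets $E_n$ depend neither on $R$ nor on $\omega_0$, so Proposition \ref{p:sing} holds in this case.

\subsection{Singularity when $\alpha\le1+\eta$}
Here section \ref{sec:limit} is not available, and for $\alpha<1$ transport even dominates dissipation. We use observables which are integrals of products, because transport cancels in them. Let $\kappa>0$ now be a small constant, let $\eps$ be small compared with $\kappa$, and put $\tau_N=N^{-\alpha+\kappa}$. In exponents, $C$ denotes constants independent of $\kappa$ and $\eps$. Let $\mathcal Q_\tau\Xi(f)=\EE\,\Xi(e^{-\tau A}f+\zeta(\tau))$ be the Ornstein-Uhlenbeck semigroup.

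A \emph{monomial} is a functional
\[
 \Xi(f)=\int_{\mathbf T^2}\mathsf e\prod_{i=1}^nm_if,
\]
where $n\le4$, the function $\mathsf e$ is $1$ or $e^{ix_1}$, and $m_i$ is a multiplier of scale $N_i\le2N^{1+\kappa}$. Its \emph{size} is $\prod_iN_i^{1-s}$ times the product of the norms of the $m_i$. Since $Kf$ is divergence free, the derivative of $\Xi$ along $B$ is
\begin{equation}\label{eq:derivative}
 D\Xi(f)B(f)=\sum_i\int\mathsf e\,\Gamma_{m_i}(f)\prod_{i'\ne i}m_{i'}f+\int(Kf\cdot\nabla\mathsf e)\prod_im_if .
\end{equation}

\begin{lemma}\label{l:replace}
For a monomial $\Xi$, large $N$ and $t\in[T/2,T]$,
\[
 \EE\bigl[\,|\Xi(\omega(t))-\mathcal Q_{\tau_N}\Xi(\omega(t-\tau_N))|;\ T_R>t\bigr]\les N^{-\alpha/2+C\kappa}\operatorname{size}(\Xi).
\]
\end{lemma}

\begin{proof}
Expanding the product, we have
\[
 \mathcal Q_\tau\Xi(f)=\sum_{I\subset\{1,\dots,n\}}\EE\Bigl[\prod_{i\notin I}(m_i\zeta(\tau))(0)\Bigr]\int\mathsf e\prod_{i\in I}m_ie^{-\tau A}f .
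\]
For $m_i$ of norm one, $(m_i\zeta)(0)$ has variance $O(N_i^{2-2s})$. So, apart from a constant, this is a sum of monomials of size $\les\operatorname{size}(\Xi)$. Apply It\^o's formula to $\mathcal Q_{t-t'}\Xi(\omega(t'))$ on $[t-\tau_N,t]$. The only drift is the derivative along $B$. By \eqref{eq:derivative} and \eqref{eq:apriori}, it is $\les N^{\eta+C\kappa}\operatorname{size}(\Xi)$ before time $T_R$. Since $|\sigma_k|\les|k|^{1-s}$, the quadratic variation grows at a rate $\les N^{C\kappa}\operatorname{size}(\Xi)^2$. The relative error is therefore $\les N^{C\kappa}(\tau_NN^\eta+\tau_N^{1/2})$, and $\eta<\alpha/2$.
\end{proof}

If $m$ has scale $N$, then $me^{-\tau_NA}$ is smaller than any power of $N$. Applying the lemma to the monomial $\|mf\|_4^4$ gives, with no loss of $N^\eps$,
\begin{equation}\label{eq:L4}
 \EE\bigl[\|m\omega(t)\|_4^4;\ T_R>t\bigr]\les N^{4-4s},\qquad t\in[T/2,T].
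\end{equation}

\emph{Step 1: the observable.} Take $\varphi$ and $c_0$ from Lemma \ref{l:slope}, and let $m_2(k)=|k/N|^\alpha\varphi(k/N)$. Let $m_3$ be a multiplier of scale $N$ with $m_3(-j-k)=1$ whenever $m_2(k)\ne0$ and $|j|\le N/2$. There are two cases.

If $s>1$, put $\iota=0$, let $m_1$ be the indicator of $j=e_1$, and define
\[
 \Phi_N(f)=\int e^{ix_1}(m_2f)(m_3f).
\]
If $s\le1$, put $\iota=1$ and $m_1(j)=\psi(j/N)$. Here $\psi\ge0$ is a nonzero bump supported where $c_1/2\le|\xi|\le c_1$ and $|\xi/|\xi|-e_1|\le c_0$, with $c_1\le c_0$ a small constant chosen below. Define
\[
 \Phi_N(f)=\int(m_1f)(m_2f)(m_3f).
\]
Put $h_N=N^{2-2s+2\eta-\alpha}$. The assumption $\alpha\le1+\eta$ says that $N^{1-2s+\eta}\le h_N$. No term of $\Phi_N$ contains two opposite modes. Hence, under $\mu$, $\Phi_N$ is centered with variance $\les N^{2-4s+2\eta}\le h_N^2$. For the same reason, $\Phi_N^\tau=\mathcal Q_\tau\Phi_N$ is simply $\Phi_N(e^{-\tau A}\,\cdot)$. This is a monomial of size $\les N^{2-2s+\eta}e^{-c\tau N^\alpha}$.

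By It\^o's formula, on $\Omega_R$,
\begin{equation}\label{eq:itoPhi}
 \Phi_N(\omega(T))=\Phi_N^{T/2}(\omega(T/2))+\cM_N+\int_0^{T/2}(D\Phi_N^\tau\,B)(\omega(T-\tau))\,d\tau,
\end{equation}
where $\cM_N$ is a stochastic integral stopped at $T_R$. The first term is exponentially small. The integral $\cM_N$ involves only the $\beta_k$ with $|k|\asymp N$. By \eqref{eq:L4} and H\"older's inequality,
\begin{equation}\label{eq:mart}
 \EE|\cM_N|^2\les N^{-2l}N^{-\alpha}N^{2(1-s+\eta)}=N^{2-4s+2\eta}\le h_N^2 .
\end{equation}

\emph{Step 2: Gaussian replacement in the drift.} Let $N'$ be dyadic with $N^{1+\kappa}\le N'<2N^{1+\kappa}$, and put $\Psi^\tau(f)=D\Phi_N^\tau(f)B(S_{N'}f)$. At frequencies comparable to $N$, the tensor $u\otimes u-S_{N'}u\otimes S_{N'}u$ involves only pairs of modes of frequency $\gtrsim N'$. So for $m$ of scale $N$, on $\Omega_R$,
\[
 \|m(B(\omega)-B(S_{N'}\omega))\|_\infty\les N^2(N')^{-2s+2\eps}\les N^{1-s+\eta-s\kappa}.
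\]
Replacing the integrand of \eqref{eq:itoPhi} by $\Psi^\tau(\omega(T-\tau))$ thus costs $O(N^{-\delta}h_N)$.

Apply \eqref{eq:derivative} at $S_{N'}f=\sum_{M\le N'}\Delta_Mf$, and expand each commutator into the pieces $[K\Delta_Mf\cdot\nabla,m]\Delta_{M'}f$. These vanish unless $\max\{M,M'\}\gtrsim N$. Express the others by \eqref{eq:kernel}. For fixed $y$, the maps
\[
 f\mapsto|y|^{-1}\bigl(K\Delta_Mf-K\Delta_Mf(\cdot-y)\bigr),\qquad f\mapsto\Delta_{M'}f(\cdot-y)
\]
are multipliers of scales $M$ and $M'$, with norms $\les(1+N'|y|)^6$. For $m=m_ie^{-\tau A}$ of scale $N$, the integral $\int|y||\nabla\check m(y)|(1+N|y|)^{12}dy$ is bounded. The sum of $(MM')^{1-s}$ over the contributing pairs is $\les N^{1-s+\eta+C\kappa}$. The last term of \eqref{eq:derivative} is a sum over $M$ of monomials of size $\les M^{-s}\operatorname{size}(\Phi_N^\tau)$. Altogether, $\Psi^\tau$ is a superposition of monomials with total size $\les N^{\alpha+C\kappa}h_Ne^{-c\tau N^\alpha}$.

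For $\kappa$ small, Lemma \ref{l:replace} now shows that the drift in \eqref{eq:itoPhi} equals
\begin{equation}\label{eq:drift}
 \int_0^{T/2}\mathcal Q_{\tau_N}\Psi^\tau\bigl(\omega(T-\tau-\tau_N)\bigr)\,d\tau,
\end{equation}
up to an error which is $O(N^{-\delta}h_N)$ in $L^1(\Omega_R)$.

\emph{Step 3: evaluation of the drift.} We compute $\mathcal Q_{\tau_N}\Psi^\tau(f)$ by Wick's formula. The polynomial $\Psi^\tau$ has polynomially many terms, of polynomial size. Up to errors smaller than any power of $N$, each mode with $|k|\gtrsim N$ has mean $0$ and variance $q_k$. The factors outside $B$ are modes of this kind and cannot be paired with each other. So each of them is paired with a factor of $B$. By \eqref{eq:Fourier}, the coefficient of $f_{-j}f_{-k}$ in $B(f)_{-j-k}$ is $-(j\wedge k)(|j|^{-2}-|k|^{-2})$. Summing over the position of $B$, we find, up to negligible errors,
\[
 \mathcal Q_{\tau_N}\Psi^\tau(f)=-\sum_{j,k}m_1(j)m_2(k)\,e^{-\tau\lambda_{jk}}J_{jk}\,p_j .
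\]
Here $\lambda_{jk}=\iota\lambda_j+\lambda_k+\lambda_{k+j}$, we have $p_j=q_j$ if $\iota=1$ and $p_j=e^{-\nu\tau_N}\bar f_{e_1}$ if $\iota=0$, and
\begin{align*}
 J_{jk}&=(j\wedge k)\Bigl[\frac{q_k-q_{k+j}}{|j|^2}-\frac{q_k}{|k|^2}+\frac{q_{k+j}}{|k+j|^2}+\iota\Bigl(\frac1{|k|^2}-\frac1{|k+j|^2}\Bigr)\frac{q_kq_{k+j}}{q_j}\Bigr]\\
 &=\frac{j\wedge k}{|j|^2}(q_k-q_{k+j})+O\Bigl(\frac{|j|}NN^{-2s}\Bigr).
\end{align*}
The last constant does not depend on $c_1$. Define
\[
 g_N=\sum_{j,k}m_1(j)m_2(k)\,q_j^\iota\,J_{jk}/\lambda_{jk}.
\]
As a function of $k/N$, the weight $2\nu N^\alpha m_2(k)/\lambda_{jk}$ tends to $\varphi$ in $C^1$ as $|j|/N\to0$. So for $c_1$ small and $N$ large, Lemma \ref{l:slope} gives
\[
 g_N\gtrsim N^{2-2s-\alpha}\sum_jm_1(j)q_j^\iota\gtrsim h_N .
\]
If $\iota=1$, then \eqref{eq:drift} equals $-g_N+o(h_N)$. If $\iota=0$, the upper bound in Lemma \ref{l:slope} gives $|\sum_km_2(k)e^{-\tau\lambda_{jk}}J_{jk}|\les N^\alpha h_Ne^{-c\tau N^\alpha}$. Since $\omega_{e_1}$ is continuous, and bounded on $\Omega_R$, \eqref{eq:drift} then equals $-g_N\bar\omega_{e_1}(T)+o(h_N)$ in $L^1(\Omega_R)$. In both cases,
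\[
 \Phi_N(\omega(T))/g_N=-Y+\cM_N/g_N+o(1)\quad\text{in }L^1(\Omega_R),
\]
where $Y=1$ or $Y=\bar\omega_{e_1}(T)$ is almost surely nonzero.

\emph{Step 4: averaging over scales.} Take $N(i)=\Lambda^i$, where $\Lambda$ is a power of two so large that the $\Phi_{N(i)}$ involve disjoint sets of modes. Put
\[
 \mathsf A_n=\frac1n\sum_{i=1}^n\frac{\Phi_{N(i)}}{g_{N(i)}},\qquad E_n=\{|\mathsf A_n|\ge n^{-1/4}\}.
\]
Under $\mu$, $\mathsf A_n$ is centered with variance $O(1/n)$, so $\mu(E_n)\to0$. The $\cM_{N(i)}$ are orthogonal. By \eqref{eq:mart}, $\mathsf A_n(\omega(T))\to-Y$ in probability on each $\Omega_R$. Hence $\PP(\omega(T)\in E_n)\to1$, and Proposition \ref{p:sing} is proved. \qed

\subsection{General Initial Conditions and Invariant Measures}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{c:ergodic}]
Existence and uniqueness are given by Proposition \ref{p:global}. Let $P_t$ be the transition kernel of \eqref{eq:SNS}, and let $\pi$ be a probability measure on $\cX$. By the same proposition, $\pi P_t$ is a mixture of the measures $P_{t/2}(f,\cdot)$ with $f\in\cX_s$.

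If $\cD<\infty$, each of these is equivalent to $\mu$, by Lemma \ref{l:twisted} and Proposition \ref{p:equiv}. Hence so is $\pi P_t$. If $\cD=\infty$, Proposition \ref{p:sing} and dominated convergence give $\pi P_t(E_n)\to1$, while $\mu(E_n)\to0$. Hence $\pi P_t$ and $\mu$ are mutually singular.

Taking $\pi$ to be a point mass proves the theorem. Taking $\pi$ invariant proves the corollary, except for uniqueness. If there were two invariant probability measures, the positive and negative parts of their difference would be invariant, nonzero and mutually singular. This is impossible when all invariant measures are equivalent to $\mu$.
\end{proof}

\section{Concluding Remarks}
The series $\cD$ can diverge for three reasons. If $\alpha\le1$, the strain of the large scales leaves a detectable anisotropy in the small ones. If $l\le2-3\alpha/2$, interactions between comparable small scales leave a detectable third moment. If the amplitudes oscillate too much, transport creates detectable correlations between nearby modes of different variance. Only the third can occur at $\alpha=2$ under \eqref{eq:decay}. For $\alpha>2$ and $s>0$ the series always converges, in agreement with \cite{MS05}.

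We have not treated $l\le1-\alpha$, where our construction of global solutions breaks down. Nor have we addressed the existence of invariant measures. It is proved in \cite{CHT25} in the ranges quoted in the introduction.

\appendix
\section{Two Technical Lemmas}\label{app:tech}
\begin{proof}[Proof of Lemma \ref{l:comm}]
Choose powers of two $c'\le\frac18$ and $C'\ge4$ such that the symbol of $m$ is constant for $|k|\le4c'N$ and vanishes for $|k|\ge C'N/2$. Take $c\le c'/2$ in the definition of $b_N$. Write $f=f^0+f^1+f^2$, with $f^0=S_{c'N}f$ and $f^2=f-S_{C'N}f$, and let $u^i=Kf^i$. Then
\[
 \|f^0\|_\infty+\|\nabla u^0\|_\infty\les a_N,\qquad
 \|f^1\|_\infty+\|\nabla u^1\|_\infty+N\|u^1\|_\infty+N\|u^2\|_\infty\les b_N .
\]
Expand $\Gamma_m(f)=\sum_{i,i'}[u^i\cdot\nabla,m]f^{i'}$. The term $i=i'=0$ vanishes, since the symbol is constant on all frequencies involved. The other terms with $i,i'\le1$ are $O(a_Nb_N)$ by \eqref{eq:kernel}. With $u=Kf$ and $u'=u^0+u^1$, the remaining terms add up to
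\[
 u^2\cdot\nabla m(f^0+f^1)-m\curl\dv(u\otimes u-u'\otimes u').
\]
The first of these is $O(a_Nb_N)$. In the second, $m$ annihilates the products of $u^0$ with $u^2$, and what is left is $O(N^2(b_N/N)^2)$. Since $b_N\le a_N$, this proves the first estimate.

In particular, the quadratic map $\Gamma_m$ is bounded by the square of the norm $a_N$. The second estimate follows by polarization.

Finally, $S_{N/8}\Gamma_{S_N}(f)=-S_{N/8}\bigl(Kf\cdot\nabla(1-S_N)f\bigr)$. By the frequency supports, this does not change when $f$ is replaced by $f'=f-S_{N/8}f$. Now apply the first estimate and $a_N(f')\les b_N(f)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:diss}]
Let $g=f|f|^{p/2-1}$ and $F=f^{p-1}$. For $\alpha\le2$, the operator $-A$ generates a symmetric Markov semigroup. The Stroock-Varopoulos inequality therefore gives $\cE_p(f)\ge4(p-1)p^{-2}\|A^{1/2}g\|_2^2$. By Plancherel's theorem, $\|g-g(\cdot-y)\|_2\les|y|^{\alpha/2}\cE_p(f)^{1/2}$. Also,
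\[
 |F(x)-F(x-y)|\les\bigl(|f(x)|+|f(x-y)|\bigr)^{p/2-1}|g(x)-g(x-y)| .
\]
Let $\check m$ be the kernel of $S_{N/16}$. Since $S_{N/16}G=0$,
\[
 \int GF=\int_{\RR^2}\check m(y)\int_{\mathbf T^2}G(x)\bigl(F(x)-F(x-y)\bigr)\,dx\,dy .
\]
H\"older's inequality in $x$ and the bound $\int|\check m(y)||y|^{\alpha/2}dy\les N^{-\alpha/2}$ give the estimate. For the last assertion, take $G=f$.
\end{proof}

\section{Shifted Noise and Conditional Moments}
We record two standard facts in the form in which they were used.

\begin{lemma}\label{l:girsanov}
Let $W$ be the forcing, regarded as a Wiener process for a filtration $(\mathcal F_t)$, and let $Y_0$ be $\mathcal F_0$-measurable. Let $h$ be a progressively measurable, real, mean zero field with $\int_0^T\|h\|_{H^l}^2dt<\infty$ almost surely. Then the law of $(Y_0,W+\int_0^\cdot h)$ is absolutely continuous with respect to that of $(Y_0,W)$.
\end{lemma}

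\begin{proof}
By \eqref{eq:decay}, $\|h\|_{H^l}^2\asymp\sum_k|h_k/\sigma_k|^2$. Let $h^n$ be $h$, switched off when $\int_0^t\|h\|_{H^l}^2$ reaches $n$. By Novikov's criterion and Girsanov's theorem, the law of $(Y_0,W+\int_0^\cdot h^n)$ is equivalent to that of $(Y_0,W)$. Almost surely, $h^n=h$ for large $n$.
\end{proof}

\begin{lemma}\label{l:lenglart}
Let $(\cG_N)$ be increasing $\sigma$-fields indexed by dyadic $N$, and let $a,b>0$. If $Y_N\ge0$, then
\[
 \PP\Bigl(\sum_NY_N>a,\ \sum_N\EE[Y_N\mid\cG_N]\le b\Bigr)\le\frac ba .
\]
If $F_N$ is $\cG_{2^{10}N}$-measurable and centered given $\cG_N$, then for finite sums
\[
 \PP\Bigl(\Bigl|\sum_NF_N\Bigr|>a,\ \sum_N\EE[|F_N|^2\mid\cG_N]\le b\Bigr)\le\frac{Cb}{a^2}.
\]
\end{lemma}

\begin{proof}
Multiply the $N$-th term by the indicator that the conditional moments up to index $N$ add up to at most $b$. This indicator is $\cG_N$-measurable, and it equals $1$ on the event in question. The first modified sum has expectation at most $b$. In the second, terms ten or more dyadic steps apart are orthogonal, so its second moment is at most $Cb$. Apply Markov's inequality.
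\end{proof}

\end{document}
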